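\documentclass{amsart}
\usepackage{amsmath,amssymb,a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\pre}{\preccurlyeq}
\newcommand{\inn}{\mathrm{int}}
\newcommand{\ext}{\mathrm{ext}}

\title{Nielsen-Thurston classification of braids by a bounded number of swaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of Calvez's theorem that, for a fixed number of strands, the Nielsen-Thurston type of a braid can be decided in quadratic time. The algorithm is explicit and consists of a bounded number of normal form computations.
\end{abstract}

\maketitle

\section{Introduction}

A braid, seen as a mapping class of a punctured disk, is periodic, reducible or pseudo-Anosov \cite{Farb}. (Throughout, ``reducible'' means reducible and not periodic.) Periodic braids are easily recognized, and telling the other two types apart is known as the \emph{reducibility problem}.

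One family of solutions works on the surface, with train tracks or the curve graph \cite{bh,BellWebb,Baroni}. Another uses Garside theory to conjugate the braid until an invariant curve becomes visible \cite{bgn,leelee,KoLee,GMWiest}. Calvez \cite{Calvez} proved that a quadratic algorithm of the second kind exists. His proof combines the theory of rigid braids with the linear bound of Masur and Minsky on the length of conjugators \cite{MasurMinsky}, and his algorithm depends on the unspecified constant in that bound.

We prove the same theorem without conjugator bounds, rigid braids or summit sets. We use only the basic properties of the prefix order, the computation of normal forms, and the existence of the canonical reduction system. Let $|x|$ be the word length of a braid $x$ with respect to the simple elements (positive permutation braids) and their inverses.

\begin{thm}\label{main}
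Fix a positive integer $n$. There is an explicit algorithm which, given a word of length $\ell$ in the simple elements of $B_n$ and their inverses, decides in time $O(\ell^2)$ the Nielsen-Thurston type of the braid $x$ it represents. In particular, it takes time $O(|x|^2)$ when $x$ is given by a shortest word or by its normal form.
\end{thm}

The basic move is to write a braid as an irreducible fraction $u^{-1}v$ and to replace it by $vu^{-1}$. We measure how far an invariant curve is from being round by two integers. However complicated the curve is, they are smaller than $n$. The move never increases them, and it decreases them if we first multiply the braid by a suitable power of the full twist, which can be read from the linking numbers.

Section \ref{S:Garside} collects the background, discusses earlier work and describes the algorithm. The proofs are in Section \ref{S:Proofs}.

\section{Garside theory and reducible braids}\label{S:Garside}

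\subsection{Background from Garside theory}
All braids with one or two strands are periodic, so we assume $n\geqslant 3$. Strands are named by their starting positions. A braid is \emph{positive} if it is a product of Artin generators $\sigma_i$. It \emph{avoids} $\sigma_i$ if this letter does not occur in such a product. We write $u\pre v$, and call $u$ a \emph{prefix} of $v$, if $u^{-1}v$ is positive. The half-twist is $\Delta$, or $\Delta_k$ in $B_k$. The following facts are classical; see \cite{garside,em} and \cite[Chapter 9]{thurston}.

\begin{itemize}
\item[(G1)] The relation $\pre$ is a lattice order, invariant under left multiplication. Its meet and join are written $\wedge$ and $\vee$. Conjugation by $\Delta$ exchanges $\sigma_i$ and $\sigma_{n-i}$. The full twist $\Delta^2$ is central, and every braid becomes positive when multiplied by a large power of it.
\item[(G2)] The positive prefixes of $\Delta$ are the \emph{simple elements}. They are the positive braids in which two strands cross at most once; thus two strands cross exactly when their order is reversed. For simple $s$ and $s'$, we have $s\pre s'$ if and only if every pair of strands crossing in $s$ crosses in $s'$.
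\item[(G3)] Every braid has a unique \emph{mixed canonical form} $u^{-1}v$, with $u,v$ positive and $u\wedge v=1$. From a word of length $\ell$ one computes in time $O(\ell^2)$ words for $u$ and $v$, of total length at most $\ell$ (for the length, see \cite{Charney}). This also solves the word problem.
\end{itemize}

Deleting strands from a positive braid leaves a positive braid. Hence \emph{a relation $u\pre v$ remains true when the strands starting at given positions are deleted from both sides}.

The \emph{linking number} of two strands of a pure braid is half the signed number of their crossings. Linking numbers add under products of pure braids and are permuted by conjugation. Those of $\Delta^{2c}$ are all equal to $c$.

\subsection{Curves and earlier work}
By a \emph{curve} we mean the isotopy class of a simple closed curve in the $n$-punctured disk enclosing at least $2$ and at most $n-1$ punctures. Braids act on curves on the right. Collapsing the boundary to an $(n+1)$st puncture identifies $P_n/\langle\Delta^2\rangle$, where $P_n$ is the pure braid group, with the group $\mathcal P$ of pure mapping classes of the $(n+1)$-punctured sphere. A curve preserved by $\psi\in\mathcal P$ is \emph{essential} if it crosses no curve preserved by $\psi$. When we restrict $\psi$ to a subsurface, we collapse the boundary curves of the subsurface to punctures.

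\begin{thm}[\cite{BLM}, {\cite[Chapter 13]{Farb}}]\label{crs}
If $\psi\in\mathcal P$ is neither trivial nor pseudo-Anosov, there is a non-empty family of disjoint essential curves such that the restriction of $\psi$ to each complementary component is trivial or pseudo-Anosov.
\end{thm}

This family is the canonical reduction system. The usual statement involves powers of $\psi$ and periodic restrictions, and neither is needed here. Indeed, disjoint curves on the sphere are distinguished by the way they partition the punctures, and a finite order class fixing three punctures is trivial. The latter fact also shows that a braid $x$ is periodic if and only if $x^{n!}$ is a power of $\Delta^2$.

For an interval $I$ of $k$ positions, $2\leqslant k<n$, let $\mathcal C_I$ be the \emph{round} curve enclosing them. A braid preserves $\mathcal C_I$ if and only if it commutes with the full twist on the strands in $I$. A braid $f$ is \emph{tubular from $I$ to $J$} if it sends $\mathcal C_I$ to $\mathcal C_J$. The strands starting in $I$ then travel in a tube, and $f$ is determined by two components (see \cite{bgn,leelee}):
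\begin{itemize}
\item $f_\inn\in B_k$, obtained by keeping only the strands of the tube;
\item $f_\ext\in B_{n-k+1}$, obtained by deleting all strands of the tube but one, no matter which.
\end{itemize}
Namely, $f$ consists of $f_\inn$, performed on the positions in $I$, followed by the \emph{cable} of $f_\ext$, in which the strand standing for the tube is replaced by $k$ parallel strands. Every pair of components occurs. Both components are multiplicative, and those of $\Delta^2$ are the full twists.

Benardete, Gutierrez and Nitecki \cite{bgn} showed that a reducible braid has a conjugate with round reducing curves in its super summit set, which may however be very large. Lee and Lee \cite{leelee} studied the shortest positive braid making a curve round; our \emph{reduced} braids are a version of their minimal standardizers. Gonz\'alez-Meneses and Wiest \cite{GMWiest} obtained round or almost round curves by cyclic sliding, but could only conjecture a bound on the number of steps. Calvez \cite{Calvez} bounds this number for pseudo-Anosov braids with a rigid conjugate, using \cite{MasurMinsky} and \cite{GebhardtGM}. He concludes with the rigid powers of \cite{bggm1} and the analysis of rigid reducible braids in \cite{GMWiest}. The preprint of Ko and Lee \cite{KoLee} proposes a cubic algorithm, also based on rigid powers; its ``destroyers'' are our simple reduced braids.

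For general surfaces, Bell and Webb \cite{BellWebb} and Baroni \cite{Baroni} give polynomial algorithms based on the curve graph. Margalit, Strenner, Taylor and Yurtta\c{s} \cite{MSTY} compute in quadratic time the stretch factor and foliations of a class known to be pseudo-Anosov.

We borrow the following ideas. The \emph{swap} $u^{-1}v\mapsto vu^{-1}$ is taken from Gonz\'alez-Meneses and Marin \cite{GMMarin}, who iterate it until it becomes periodic in order to find parabolic closures. Following a conjugator through a conjugation is in the spirit of Gebhardt's transport \cite{Gebhardt}. Our two types of curves parallel the cases of pseudo-Anosov and trivial interior braids in \cite{GMWiest}, where the second case is also settled by exhibiting an invariant curve that crosses an essential one. To our knowledge, the choice of twists from linking numbers and the resulting bound on the number of swaps are new.

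\subsection{The algorithm}\label{S:Algorithm}

\begin{defi}
Let $z$ be a pure braid. For $c\in\mathbb Z$, let $u^{-1}v$ be the mixed canonical form of $\Delta^{-2c}z$, and set
$$S_c(z)=uzu^{-1}=\Delta^{2c}vu^{-1}.$$
Let $\Lambda(z)$ be the set of all integers $l$ and $l+1$, where $l$ is a linking number of $z$. The \emph{sweep} $\Phi(z)$ is obtained from $z$ by applying the swaps $S_c$, $c\in\Lambda(z)$, one after the other in increasing order of $c$.
\end{defi}

The set $\Lambda(z)$ is a conjugacy invariant with at most $n(n-1)$ elements.

\begin{defi}
A curve $\mathcal C$ preserved by a pure braid $z$ is \emph{good} if one of the following holds:
\begin{itemize}
\item[(I)] $\mathcal C$ encloses at least three punctures, and $z$ preserves no other curve inside $\mathcal C$;
\item[(II)] $\mathcal C$ is essential, and the restriction of $z$ to the outside of $\mathcal C$ is trivial.
\end{itemize}
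\end{defi}

For a round curve, the triviality in (II) means that $z_\ext$ is a power of the full twist. Our key result is:

\begin{thm}\label{sweeps}
Let $z\in P_n$ have even linking numbers. If $z$ has a good curve, then $\Phi^n(z)$ preserves a round curve.
\end{thm}

To get a good curve, we let each puncture of the sphere play the role of the boundary. For $p=1,\ldots,n+1$, fix an orientation-preserving homeomorphism $h_p$ of the sphere which permutes the punctures and sends $p$ to $n+1$. Conjugation by $h_p$ is an automorphism of $\mathcal P$. Fix also a finite generating set of $P_n$ and, for each generator, a pure braid word representing its image under this automorphism. These are finite tables depending only on $n$, which can be read from the usual presentation of the mapping class group of the sphere \cite[Theorem 4.5]{birman}.

Given $x\in B_n$, rewrite $x^{n!}$ in the generators of $P_n$ by the Reidemeister-Schreier process, that is, by reading the word once while keeping track of the permutation. Replace each generator by its entry in the table for $p$, and let $z_p$ be the square of the result. Then $z_p$ is a pure braid with even linking numbers, and its class in $\mathcal P$ is the conjugate by $h_p$ of the class of $x^{2\cdot n!}$.

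\begin{prop}\label{good}
If $x$ is reducible, then one of $z_1,\ldots,z_{n+1}$ has a good curve.
\end{prop}

The algorithm of Theorem \ref{main} is the following.
\begin{itemize}
\item[1.] If $x^{n!}$ is a power of $\Delta^2$, answer ``periodic'' and stop.
\item[2.] For $p=1,\ldots,n+1$, compute $z_p$ and $\Phi^n(z_p)$.
\item[3.] If one of the braids $\Phi^n(z_p)$ preserves a round curve, answer ``reducible''. Otherwise answer ``pseudo-Anosov''.
\end{itemize}

\section{Proofs of the results}\label{S:Proofs}

We begin with the two integers announced in the introduction. Let $I=[a,b]$ be an interval of $k$ positions. For $1\leqslant m\leqslant k$, set
$$R_m=\sigma_b\sigma_{b-1}\cdots\sigma_{b-m+1}\quad(\text{if } b<n),\qquad
L_m=\sigma_{a-1}\sigma_a\cdots\sigma_{a+m-2}\quad(\text{if } a>1).$$
In the simple element $R_m$, the right neighbour of $I$ crosses the last $m$ strands of $I$. In $L_m$, the left neighbour crosses the first $m$. A tubular braid starting from $I$ is \emph{elementary} if one of its components is an Artin generator and the other is trivial. The elementary braids are thus $R_k$, $L_k$ and the $\sigma_i$ with $i\neq a-1,b$.

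\begin{defi}
A positive braid $t$ is \emph{reduced at $I$} if none of these elementary braids is a prefix of $t$. In this case, let $\rho(t)$ be the largest $m$ with $R_m\pre t$, and $\lambda(t)$ the largest $m$ with $L_m\pre t$. Each is $0$ if there is no such $m$.
\end{defi}

A reduced braid can only begin with $\sigma_b$ or $\sigma_{a-1}$. Therefore
\begin{equation}\label{E:range}
0\leqslant\rho(t),\lambda(t)<k,\qquad\text{and}\qquad t=1\ \text{ if }\ \rho(t)=\lambda(t)=0.
\end{equation}

\begin{lem}\label{prefix}
Let $f$ be a positive tubular braid from $I=[a,b]$ to $J$, and let $t$ be reduced at $J$.
\begin{itemize}
\item[(1)] If an elementary braid $g$ starting from $I$ is a prefix of $ft$, then $g_\inn\pre f_\inn$ and $g_\ext\pre f_\ext$.
\item[(2)] Suppose that $R_m\pre ft$, where $1\leqslant m<k$, and that $\sigma_a$ is not a prefix of $f_\ext$. Then $\rho(t)\geqslant m$, and equality is possible only if $f_\inn$ avoids $\sigma_{k-m}$.
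\end{itemize}
\end{lem}

\begin{proof}
Let $s=t\wedge\Delta$, a simple element which is reduced at $J$. If $h$ is positive, then $\Delta\pre h\Delta$, so every simple prefix of $ht$ is a prefix of $ht\wedge h\Delta=hs$. No two strands of $J$ cross in $s$: otherwise two consecutive ones would, and $s$ would have an elementary prefix.

Write $J=[\alpha,\beta]$. For $q\in J$, let $s_q\in B_{n-k+1}$ be obtained from $s$ by deleting all the strands of $J$ except $q$. We claim that
\begin{equation}\label{E:ends}
s_\beta\text{ can only begin with }\sigma_\alpha,\qquad s_\alpha\text{ can only begin with }\sigma_{\alpha-1}.
\end{equation}
Suppose $\sigma_j\pre s_\beta$. If $j\neq\alpha-1,\alpha$, then two consecutive strands outside $J$ cross in $s$, which gives an elementary prefix. If $j=\alpha-1$, the left neighbour of $J$ crosses the last strand of $J$. As the strands of $J$ keep their order, it crosses all of them, so $L_k\pre s$. Both are impossible, hence $j=\alpha$. The statement for $s_\alpha$ is symmetric.

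(1) We have $g\pre fs$. Keeping only the strands of $I$ gives $g_\inn\pre f_\inn$. Deleting instead all the strands of $I$ but one gives $g_\ext\pre f_\ext s_q$ for every $q\in J$. By \eqref{E:ends}, $s_\alpha\wedge s_\beta=1$, so $g_\ext\pre f_\ext$.

(2) For $a\leqslant i<b$ and $1\leqslant j\leqslant k$ we have
$$\sigma_i\vee R_j=\begin{cases}\sigma_iR_j&\text{if } i\neq b-j,\\ \sigma_iR_{j+1}&\text{if } i=b-j.\end{cases}$$
Indeed, in the first case the pairs crossing in $\sigma_iR_j$ are exactly those crossing in $\sigma_i$ or in $R_j$. In the second case there is one more pair, $(i,b+1)$, and it is forced by $(i,i+1)$ and $(i+1,b+1)$. So if $R_j\pre\sigma_iw$ with $w$ positive, then $R_j\pre w$, and even $R_{j+1}\pre w$ when $i=b-j$.

Apply this to cancel the letters of $f_\inn$ one at a time from the left of $ft$, noting that $\sigma_{k-m}\in B_k$ becomes $\sigma_{b-m}$ on the positions in $I$. We obtain $R_{m'}\pre\tilde ft$, where $\tilde f$ is the cable of $f_\ext$, and where $m'=m$ if $f_\inn$ avoids $\sigma_{k-m}$ and $m'=m+1$ otherwise. Hence $R_{m'}\pre\tilde fs$.

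Now delete all the strands of $I$ except one of the last $m'$. This gives $\sigma_a\pre f_\ext s_q$ for each of the last $m'$ positions $q$ of $J$. As $\sigma_a$ is not a prefix of $f_\ext$, the meet of these braids $s_q$ is not trivial, so they have a common first letter. One of them is $s_\beta$, so by \eqref{E:ends} this letter is $\sigma_\alpha$. This means that, in $s$, the right neighbour of $J$ crosses the last $m'$ strands of $J$. By (G2), $\rho(t)\geqslant m'$.
\end{proof}

Let $z$ be a pure braid preserving a curve $\mathcal C$. A \emph{standard form} of $(z,\mathcal C)$ is a triple $(I,y,t)$ such that $t$ is reduced at $I$, $t$ sends $\mathcal C_I$ to $\mathcal C$, and $z=t^{-1}yt$. The braid $y$ is then pure and preserves $\mathcal C_I$. Standard forms exist. Some braid sends a round curve to $\mathcal C$, and we may take it positive because $\Delta^2$ fixes every curve. One with the fewest crossings is reduced, since an elementary prefix could be removed.

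We now follow a standard form through the swap $S_c$. Take the mixed canonical forms
$$\Delta_k^{-2c}\,y_\inn=d_\inn^{-1}e_\inn,\qquad \Delta_{n-k+1}^{-2c}\,y_\ext=d_\ext^{-1}e_\ext .$$
As $y$ is pure, the two factors of each fraction induce the same permutation. So these four braids are the components of two positive tubular braids $d$ and $e$, both going from some interval $I'$ to $I$, and $\Delta^{-2c}y=d^{-1}e$. Put
$$y'=dyd^{-1},\qquad t'=dt\wedge et.$$

\begin{lem}\label{swap}
The triple $(I',y',t')$ is a standard form of the pair obtained from $(z,\mathcal C)$ by the conjugation $S_c$. Moreover $\rho(t')\leqslant\rho(t)$. If $\rho(t')=\rho(t)=m>0$, then at least one of $d_\inn,e_\inn$ avoids $\sigma_{k-m}$, and both do if $d_\ext=e_\ext=1$.
\end{lem}

\begin{proof}
We have $\Delta^{-2c}z=(dt)^{-1}(et)$, so the mixed canonical form $u^{-1}v$ of this braid has $u=t'^{-1}dt$. Hence $S_c(z)=uzu^{-1}=t'^{-1}y't'$, and $u^{-1}=t^{-1}d^{-1}t'$ sends $\mathcal C$ to the image of $\mathcal C_{I'}$ under $t'$. An elementary prefix $g$ of $t'$ would satisfy $g_\inn\pre d_\inn\wedge e_\inn=1$ and $g_\ext\pre d_\ext\wedge e_\ext=1$, by Lemma \ref{prefix}(1). So $t'$ is reduced at $I'$.

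If $m=\rho(t')>0$, then $m<k$ and $R_m$ is a prefix of both $dt$ and $et$. No Artin generator is a prefix of both $d_\ext$ and $e_\ext$. So Lemma \ref{prefix}(2) applies to at least one of $d,e$, and to both if $d_\ext=e_\ext=1$. This gives the remaining assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sweeps}]
Choose a standard form of $(z,\mathcal C)$, with $\mathcal C$ good, and follow it through the swaps by Lemma \ref{swap}. At every stage $(I,y,t)$, the pair $(y,\mathcal C_I)$ is conjugate to $(z,\mathcal C)$, so $\mathcal C_I$ is good for $y$, of the same type. We show that each sweep decreases $\rho(t)$, unless it is already $0$. Since $\rho$ never increases, we may suppose for a contradiction that it keeps a value $m>0$ during a whole sweep.

\smallskip
\emph{Type} (I). At each stage, let $A$ consist of the first $k-m$ strands of $y_\inn$, and $A'$ of the last $m$. At each swap one of $d_\inn,e_\inn$ avoids $\sigma_{k-m}$, so their common permutation preserves these two blocks. As $y'_\inn=d_\inn y_\inn d_\inn^{-1}$, the set of linking numbers between $A$ and $A'$ does not change during the sweep.

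If this set has only one element, call it $c$. Otherwise let $c$ be its minimum plus one, which is less than its maximum because linking numbers are even. In both cases $c\in\Lambda(z)$, so the sweep contains the swap $S_c$. At that swap, the linking numbers between $A$ and $A'$ in
$$w=\Delta_k^{-2c}\,y_\inn=d_\inn^{-1}e_\inn$$
either all vanish or take both signs.

One of the two factors avoids $\sigma_{k-m}$. Hence all the crossings between $A$ and $A'$ lie in the other factor, and they all have the same sign. So the linking numbers do not take both signs. They therefore vanish, and there are no such crossings at all. Thus both factors avoid $\sigma_{k-m}$, and $w\in B_{k-m}\times B_m$. Since $k\geqslant3$, one of the two blocks has at least two strands, and $y$ preserves the round curve enclosing it. This contradicts (I).

\smallskip
\emph{Type} (II). Here $y_\ext=\Delta_{n-k+1}^{2c}$, where $c$ is a linking number of $z$. Swaps conjugate $y_\ext$, so this holds at every stage with the same $c$. At the swap $S_c$ we have $d_\ext=e_\ext=1$, so both $d_\inn$ and $e_\inn$ avoid $\sigma_{k-m}$. With $I=[a,b]$, it follows that $\Delta^{-2c}y$ is a word in the letters $\sigma_i^{\pm1}$ with $a\leqslant i<b$ and $i\neq b-m$. We have $b<n$ because $\rho(t)>0$. So $y$ preserves the round curve enclosing $[b-m+1,b+1]$. This interval meets $I$ and neither contains the other, so the curve crosses $\mathcal C_I$. This contradicts (II).

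\smallskip
Conjugating everything by $\Delta$ exchanges left and right and commutes with the swaps. Hence $\lambda(t)$ also never increases, and each sweep decreases it unless it is $0$. By \eqref{E:range}, after $n$ sweeps we have $t=1$. Then $\Phi^n(z)=y$, which preserves $\mathcal C_I$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{good}]
Apply Theorem \ref{crs} to the class $\psi\in\mathcal P$ of $x^{2\cdot n!}$. Among the disks of the sphere bounded by curves of the family, let $\Omega$ be one with the fewest punctures. It contains no other curve of the family, so $\psi$ is pseudo-Anosov or trivial on $\Omega$.

In the first case, $\Omega$ contains at least three punctures and no invariant curve other than $\partial\Omega$. Choose a puncture $p$ outside $\Omega$. Then $h_p(\Omega)$ is the inside of $h_p(\partial\Omega)$, and this curve is good of type (I) for $z_p$. In the second case, choose $p$ in $\Omega$. Then $h_p(\Omega)$ is the outside of $h_p(\partial\Omega)$, and this curve is good of type (II) for $z_p$.
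\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Step 1 recognizes the periodic braids, as observed after Theorem \ref{crs}. Let $x$ be non-periodic. If some $\Phi^n(z_p)$ preserves a curve, then so does $x^{2\cdot n!}$, and $x$ is not pseudo-Anosov. Conversely, if $x$ is reducible, then some $\Phi^n(z_p)$ preserves a round curve by Proposition \ref{good} and Theorem \ref{sweeps}. So the algorithm is correct.

We turn to the running time, with $n$ fixed. Step 1 compares $x^{n!}$ with $\Delta^{2c}$, where $c$ is any linking number of $x^{n!}$. This takes time $O(\ell^2)$ by (G3). The words $z_p$ are produced in linear time and have length $O(\ell)$. Their linking numbers are found by counting crossings, and are $O(\ell)$ in absolute value.

By (G3), a swap $S_c$ adds at most $4|c|$ to the length of a word. Step 2 performs at most $(n+1)\cdot n\cdot n(n-1)$ swaps. So all the words that occur have length $O(\ell)$, and each swap takes time $O(\ell^2)$. Finally, Step 3 tests whether each $\Phi^n(z_p)$ commutes with one of fewer than $n^2$ fixed braids, again in time $O(\ell^2)$.
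\end{proof}

We close with two remarks. When the answer is ``reducible'', the algorithm also provides a witness. Pulling the round curve back through the swaps and through $h_p$ gives a curve preserved by $x^{2\cdot n!}$, described by a word of length $O(\ell)$. On the other hand, although only $O(n^4)$ swaps are used, the passage to a pure power makes the running time more than polynomial in $n$. The conjecture of \cite{GMWiest} on cyclic sliding is bypassed here, not proved.

\end{document}
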